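\documentclass{amsart}
\usepackage[margin=95pt]{geometry}
\usepackage{amssymb,amsmath}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\begin{document}

\title[The Hagis--McDaniel conjecture]{Odd perfect numbers : the Hagis--McDaniel conjecture for large exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hagis and McDaniel conjectured that no odd perfect number has the form
$$
N=p^\alpha M^{2\beta},
$$
with $p$ prime, $M$ squarefree and $p\nmid M$. We deduce from the $abc$ inequality that this is true for all sufficiently large $\beta$, and that there are at most finitely many counterexamples in all. From Vojta's height inequality, which contains the $abc$ inequality and whose proof was recently announced, we obtain a more general theorem allowing unequal exponents. By an elementary argument which uses neither inequality, we also prove the conjecture for new infinite families of exponents.
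\end{abstract}
\maketitle

%------------------------------
\section{Introduction}
%------------------------------

It is not known whether the equation
\begin{equation}\label{perfect}
\sigma(N)=2N
\end{equation}
has an odd solution. Euler showed that such an {\it odd perfect number} must factor as
\begin{equation}\label{euler}
N=p^\alpha q_1^{2\beta_1}\cdots q_k^{2\beta_k},
\end{equation}
where $p,q_1,\dots,q_k$ are distinct primes, the $\beta_i$ are positive and $p\equiv\alpha\equiv1\pmod 4$. Much subsequent work has sought to exclude particular patterns of exponents. The simplest pattern is $\beta_1=\cdots=\beta_k=\beta$, that is,
\begin{equation}\label{equal}
N=p^\alpha M^{2\beta},\qquad M \text{ squarefree},\quad p\nmid M.
\end{equation}
In the 1970s, Hagis and McDaniel \cite{HM}, \cite{MH} conjectured that it never occurs.

The conjecture was proved for $\beta=1$ by Steuerwald \cite{St}, for $\beta=2$ by Kanold \cite{Ka}, and for a number of further individual values in \cite{HM}, \cite{MH} and \cite{CW}. McDaniel \cite{Mc} showed that the numbers $2\beta_i+1$ cannot all be divisible by $3$. Following work of Evans and Pearlman \cite{EP}, the same was shown for $5$ by Fletcher, Nielsen and Ochem \cite{FNO}. These results rest on explicit chains of factorizations, which must be found afresh in each case. For general $\beta$, Yamada \cite{Ya1} proved that $k\le 4\beta^2+2\beta+2$, a bound he later sharpened in \cite{Ya2}. There are thus only finitely many counterexamples for each {\it fixed} $\beta$. This gives no bound for $\beta$ itself, and our main result supplies one.

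\begin{thm}\label{thm:main}
Assume the $abc$ inequality. Then there is an absolute constant $\beta_0$ such that no odd perfect number has the form \eqref{equal} with $\beta>\beta_0$. Moreover, only finitely many odd perfect numbers have the form \eqref{equal}, with $p$, $\alpha$, $M$ and $\beta$ all allowed to vary.
\end{thm}

Vojta's height inequality \cite[Conjecture 2.3]{Vo}, which we recall in Section \ref{sec:vojta}, lets us drop the requirement that the exponents be equal. We write $\omega(N)$ for the number of distinct prime factors of $N$.

\begin{thm}\label{thm:general}
Assume Vojta's inequality for rational points on curves and surfaces over $\Q$, and let $L$ be a positive integer. Then only finitely many odd perfect numbers \eqref{euler} satisfy one of the following conditions:
\begin{enumerate}
\item[(i)] $\omega(N)\le L\min_i\beta_i$;
\item[(ii)] some prime $\ell$ divides every $2\beta_i+1$ and satisfies $\ord_\ell(N)\le L\min_i\beta_i$.
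\end{enumerate}
\end{thm}

Part (i) concerns arbitrary odd perfect numbers, and says that the least even exponent is $o(\omega(N))$. By comparison, Nielsen's inequality $N<2^{4^{\omega(N)}}$ (see \cite{Ni}) yields a bound exponential in $\omega(N)$. Part (ii) may be set beside Kanold's theorem \cite{Ka} that $\ell^4\mid N$ whenever $\ell$ divides every $2\beta_i+1$.

A proof of Vojta's inequality in full, and so of the $abc$ inequality, has been announced in a 2026 preprint of OpenAI \cite[Theorem A]{OAI}. We know it through the account of L.~Zhang and W.~Zhang \cite[Section 1]{ZZ}. Granting that result, Theorems \ref{thm:main} and \ref{thm:general} hold with no further hypothesis. We have not checked its proof, and for this reason we have stated both theorems as implications. Our last theorem is independent of it.

\begin{thm}\label{thm:elementary}
Let $N$ be an odd perfect number of the form \eqref{equal}. Put $n=2\beta+1$, let $\lambda$ be the least prime factor of $n$, and let $\ell$ be any prime factor of $n$. Then $M$ has at least
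$$
\frac{n}{72\lambda^3}-\frac43\,n^{5/6}
$$
prime factors congruent to $1$ modulo $\ell$. If $\ell\ne p$, then $\ord_\ell(n)<73\lambda^3$.

In particular, the Hagis--McDaniel conjecture is true whenever $2\beta+1$ is divisible by $\ell^{73\ell^3}$ for a prime $\ell\equiv3\pmod4$, and whenever $2\beta+1=\ell^v$ with $\ell$ prime and $v\ge73\ell^3$.
\end{thm}

We do not prove the conjecture for every $\beta$. Theorem \ref{thm:main} leaves a finite set of possible exceptions, and we have no numerical value for $\beta_0$.

\medskip

The ingredients of the proofs are these:
\begin{itemize}
\item An $\ell$-adic count, used by Yamada \cite{Ya1}, which limits the number of primes $q_i\equiv1\pmod\ell$.
\item A bound for the power of a prime that can divide several of the numbers $q_i^n-1$ at once.
\item Estimates for the radicals and common divisors of these numbers, uniform in the bases $q_i$.
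\item A congruence argument for the case where one of these numbers is largely accounted for by the prime $p$.
\end{itemize}

\medskip

Section \ref{sec:background} collects the classical facts that we need, and Section \ref{sec:vojta} derives the estimates for radicals and common divisors. In Section \ref{sec:reduction}, we show that an odd perfect number with large exponents has many prime factors whose logarithms are comparable. We use this in Sections \ref{sec:main} and \ref{sec:general} to produce an impossibly large common divisor, proving Theorems \ref{thm:main} and \ref{thm:general}. Section \ref{sec:elementary}, which depends only on Section \ref{sec:background}, contains the proof of Theorem \ref{thm:elementary}.

%------------------------------
\section{Cyclotomic values and odd perfect numbers : some background}\label{sec:background}
%------------------------------

Throughout, $N$ is an odd perfect number, $Q=\{q_1,\dots,q_k\}$, and $\Phi_d$ is the $d$-th cyclotomic polynomial. Since $\frac32\cdot\frac54<2$, we have $\#Q\ge2$. For $q\in Q$, put
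$$
n_q=\ord_q(N)+1 \quad\text{and}\quad \sigma_q=\frac{q^{n_q}-1}{q-1},
$$
and let $E=\min_{q\in Q}n_q$. Equation \eqref{perfect} becomes
\begin{equation}\label{product}
\sigma(p^\alpha)\prod_{q\in Q}\sigma_q=2p^\alpha\prod_{q\in Q}q^{n_q-1}.
\end{equation}
Each $\sigma_q$ is odd, so $\prod_q\sigma_q$ divides $N$. We will use three known theorems.

\begin{thm}[Dickson \cite{Di}]\label{thm:dickson}
There are only finitely many odd perfect numbers with a given number of distinct prime factors.
\end{thm}

\begin{thm}[McDaniel \cite{Mc}]\label{thm:mcdaniel}
The integers $n_q$, $q\in Q$, are not all divisible by $3$.
\end{thm}

\begin{thm}[Evertse \cite{Ev}]\label{thm:evertse}
Let $F\in\Z[x,y]$ be an irreducible binary form of degree $d\ge3$, and let $\mathcal S$ be a finite set of primes. The number of pairs of coprime integers $(x,y)$ for which every prime factor of $F(x,y)$ lies in $\mathcal S$ is bounded in terms of $d$ and $\#\mathcal S$ only.
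\end{thm}

We call $\ell$ {\it admissible} if either $\ell=1$, or $\ell$ is a prime dividing every $n_q$. In the latter case $\ell\ge5$, by Theorem \ref{thm:mcdaniel}. Given an admissible $\ell$, we set
$$
T=\{q\in Q : q\equiv1\ (\mathrm{mod}\ \ell)\},\qquad t=\#T,\qquad
A_q=\begin{cases}\sigma_q&\text{if }\ell=1,\\ \Phi_\ell(q^{n_q/\ell})&\text{if }\ell>1.\end{cases}
$$

\begin{lem}\label{lem:count}
Let $\ell$ be admissible and let $q\in Q$. Then $A_q\mid\sigma_q$, and every prime factor of $A_q$ lies in $T\cup\{\ell,p\}$. If $n_q\ge5$, then
\begin{equation}\label{Asize}
\log A_q\ge\tfrac45\,n_q\log q.
\end{equation}
If $\ell>1$ and $\ell^v$ divides every $n_q$, then $vt\le\ord_\ell(N)$.
\end{lem}

\begin{proof}
For $\ell=1$ we have $T=Q$ and the assertions are clear. For $\ell>1$, the number $A_q=(q^{n_q}-1)/(q^{n_q/\ell}-1)$ divides $\sigma_q$, and hence $N$. A prime factor of $\Phi_\ell(z)$ is either $\ell$ or congruent to $1$ modulo $\ell$, and $\Phi_\ell(z)>z^{\ell-1}$ for positive integers $z$. This proves the assertions about $A_q$. Finally, $\ord_\ell(\sigma_q)=\ord_\ell(n_q)\ge v$ for each $q\in T$.
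\end{proof}

The next lemma is due to Kanold \cite{Ka}. We include its short proof.

\begin{lem}\label{lem:kanold}
If $n_q=n$ for all $q\in Q$, then $n$ has a prime factor different from $p$.
\end{lem}

\begin{proof}
Suppose that $n$ is a power of $p$. Then every prime factor of $\sigma_q$ is either $p$ or congruent to $1$ modulo $p$. By \eqref{product}, we can write $\prod_q\sigma_q=p^\alpha B$, where $B\equiv1\pmod p$ and $\sigma(p^\alpha)B=2M^{n-1}$. As $p-1$ divides $n-1$, this gives $1\equiv2\pmod p$, a contradiction.
\end{proof}

\begin{lem}\label{lem:finite}
For each $B$, only finitely many odd perfect numbers have $E\le B$ and $t\le B$ for some admissible $\ell$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:dickson}, it suffices to bound $\#Q$. If $\ell=1$, then $\#Q=t$. Otherwise $5\le\ell\le B$. For each $q\in Q$, the number $\Phi_\ell(q)$ divides $\sigma_q$, and so has all its prime factors in $T\cup\{\ell,p\}$. Now apply Theorem \ref{thm:evertse} to the form $(x^\ell-y^\ell)/(x-y)$ and the pairs $(q,1)$.
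\end{proof}

We also need a familiar counting argument, a version of which appears in \cite[Section 4]{Ya2}.

\begin{lem}\label{lem:box}
Let $s$ be an odd prime and let $e,n$ be positive integers. Let $a_1,\dots,a_j$ be distinct primes with $a_i^n\equiv1\pmod{s^e}$. Then at most $n$ positive integers up to $s^e$ are composed of the $a_i$. In particular,
\begin{equation}\label{box}
(e\log s)^j\le j!\,n\prod_{i=1}^j\log a_i.
\end{equation}
\end{lem}

\begin{proof}
These integers give distinct solutions of $z^n=1$ in the cyclic group $(\Z/s^e\Z)^*$, so there are at most $n$ of them. They correspond to the lattice points of the simplex $u_i\ge0$, $\sum u_i\log a_i\le e\log s$. The number of such points is at least the volume of the simplex, which gives \eqref{box}.
\end{proof}

%------------------------------
\section{Vojta's inequality : radicals and greatest common divisors}\label{sec:vojta}
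%------------------------------

Write $\Rad(m)$ for the product of the primes dividing $m$. By the {\it $abc$ inequality} we mean the assertion that, for each $\eta>0$, there is a constant $C_\eta$ with
$$
c\le C_\eta\Rad(abc)^{1+\eta}
$$
for all coprime positive integers satisfying $a+b=c$.

By {\it Vojta's inequality} we mean the following case of \cite[Conjecture 2.3]{Vo}. Let $V$ be a smooth, projective, geometrically integral variety over $\Q$, with canonical divisor $K_V$. Let $D$ be a normal crossings divisor and $\mathcal A$ a big divisor on $V$, and let $\eta>0$. Then there is a proper Zariski closed subset $Z\subset V$ such that
\begin{equation}\label{vojta}
h_{K_V+D}(P)\le N^{(1)}(D,P)+\eta\,h_{\mathcal A}(P)+O(1)
\end{equation}
for all $P\in V(\Q)\setminus Z$. Here $N^{(1)}(D,P)$ is the sum of $\log s$ over the primes $s$ modulo which $P$ meets $D$, on a fixed integral model. The case $V=\PP^1$, $D=[0]+[1]+[\infty]$ is the $abc$ inequality.

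The first part of the next lemma is standard; compare Silverman \cite{Si1}.

\begin{lem}\label{lem:abc}
Assume the $abc$ inequality. There is a constant $m_0$ such that the following hold for all $m\ge m_0$.
\begin{enumerate}
\item[(i)] If $a\ge2$ and $d$ is a positive divisor of $a^m-1$, then $d/\Rad(d)\le a^{m/100}$.
\item[(ii)] If $a>b\ge2$ are coprime, then $\gcd(a^m-1,b^m-1)\le a^{0.51m}$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $\eta=1/200$. From $1+(a^m-1)=a^m$, we obtain $a^m\le C_\eta\,(a\Rad(a^m-1))^{1+\eta}$. Hence $\Rad(a^m-1)\ge a^{0.99m}$ for large $m$, uniformly in $a\ge2$. Since $d/\Rad(d)$ divides $(a^m-1)/\Rad(a^m-1)$, we have (i).

For (ii), let $G$ be the greatest common divisor in question, and put $u=(a^m-1)/G$ and $w=(b^m-1)/G$. Then $u>w\ge1$ are coprime and
$$
wa^m+(u-w)=ub^m.
$$
A prime dividing all three terms divides neither $u$ nor $w$, and so would divide both $a$ and $b$. The terms are therefore coprime, and $wa^m\le C_\eta(a^2u^2w)^{1+\eta}$. As $w<u<a^m$, it follows that
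$$
a^m\le C_\eta\,a^{2+2\eta+3\eta m}\,u^2.
$$
Thus $u\ge a^{0.49m}$ for large $m$, which proves (ii).
\end{proof}

For fixed bases, the following is a result of the type proved by Bugeaud, Corvaja and Zannier \cite{BCZ}. We need it uniformly in the bases. To obtain this, we use Silverman's interpretation \cite{Si2} of the greatest common divisor as a height on a blow-up.

\begin{lem}\label{lem:gcd}
Assume Vojta's inequality for curves and surfaces. For each $\epsilon>0$, there is a constant $m_1$ such that
$$
\gcd(a^m-1,b^n-1)\le\max\{a^m,b^n\}^{\epsilon}
$$
for all distinct primes $a,b$ and all $m,n\ge m_1$.
\end{lem}

\begin{proof}
Put $u=a^m$, $w=b^n$ and $\mu=\min\{m,n\}$, so that
\begin{equation}\label{mu}
\log(uw)\ge\mu\log(ab).
\end{equation}
Let $V$ be the blow-up of $\PP^1\times\PP^1$ at $(1,1)$, with exceptional divisor $\mathcal E$. Let $D$ be the pull-back of the four lines on which a coordinate is $0$ or $\infty$, and let $\mathcal A$ be the pull-back of a divisor of type $(1,1)$. Then $K_V+D\sim\mathcal E$. At the point $P=(u,w)$, we have
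$$
h_{\mathcal E}(P)\ge\log\gcd(u-1,w-1)-O(1),\qquad h_{\mathcal A}(P)=\log(uw)+O(1),
$$
and $N^{(1)}(D,P)\le\log(ab)+O(1)$. Apply \eqref{vojta} with $\eta=\epsilon/4$. We obtain a nonzero polynomial $f\in\Q[x,y]$, depending only on $\epsilon$, such that
$$
\log\gcd(u-1,w-1)\le\log(ab)+\tfrac{\epsilon}{4}\log(uw)+O(1)
$$
unless $f(u,w)=0$. By \eqref{mu}, this is the required bound once $\mu$ is large.

It remains to show that $f(u,w)=0$ forces $\mu$ to be bounded. By \eqref{mu}, we may discard any fixed finite set of points. We may thus suppose that $(u,w)$ is a smooth point of a geometrically integral component of $f=0$ in $\mathbb G_m^2$, defined over $\Q$. Let $C$ be the smooth projective model of this component, and let $D'$ be the reduced divisor of the zeros and poles of $x$ and $y$ on $C$. At least one of these functions is nonconstant, so $\deg D'\ge2$.

If $K_C+D'$ has positive degree, we apply \eqref{vojta} with $\mathcal A=K_C+D'$ and $\eta=1/2$. Outside a finite set, this gives $h_{K_C+D'}(P)\le2\log(ab)+O(1)$. Since $K_C+D'$ is ample, it follows that $\log(uw)\ll\log(ab)$, and \eqref{mu} bounds $\mu$.

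Otherwise, $C$ has genus $0$ and $\deg D'=2$. The divisors of $x$ and $y$ are then linearly dependent, so $x^iy^j$ is constant on $C$ for some integers $(i,j)\ne(0,0)$. The logarithmic height of $a^{mi}b^{nj}$ is at least $\mu\log2$, and again $\mu$ is bounded.
\end{proof}

%------------------------------
\section{The equation $\sigma(N)=2N$ with large exponents : reduction to many comparable primes}\label{sec:reduction}
%------------------------------

Fix an admissible $\ell$ and write $H_q=n_q\log q$ for $q\in Q$. We say that a prime $s$ {\it dominates} $q$ if
$$
s\mid q^{n_q}-1\quad\text{and}\quad\log s\ge H_q/100.
$$
In this section, we suppose that $E\ge10^5$ and that the following conditions hold.
\begin{enumerate}
\item[(A)] If $q\in Q$ and $d$ is a positive divisor of $q^{n_q}-1$, then $\log(d/\Rad(d))\le H_q/100$.
\item[(B)] No odd prime dominates two different elements of $Q$.
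\end{enumerate}

From \eqref{Asize}, (A) and $\ell\le n_q$, we have
\begin{equation}\label{radA}
\log\Rad(A_q)\ge0.79\,H_q\quad\text{and}\quad\log\ell\le H_q/100.
\end{equation}
If $T$ were empty, Lemma \ref{lem:count} and \eqref{radA} would show that $p$ dominates every $q\in Q$, contrary to (B). We may therefore let $r$ be the largest element of $T$, and define
$$
T'=T\setminus\{r\},\qquad \Sigma=\sum_{s\in T'}\log s,\qquad B_q=\sum_{s\in T',\ s\mid A_q}\log s.
$$
We call $q\in Q$ {\it ordinary} if $B_q\ge0.76\,H_q$.

\begin{lem}\label{lem:ordinary}
Every $q\in Q$ is ordinary, or is dominated by $p$, or is dominated by $r$. In particular, all but at most two elements of $Q$ are ordinary.
\end{lem}

\begin{proof}
The prime factors of $A_q$ lie in $T'\cup\{\ell,p,r\}$. If neither $p$ nor $r$ dominates $q$, then each of $\ell$, $p$ and $r$ contributes at most $H_q/100$ to $\log\Rad(A_q)$. By \eqref{radA}, $q$ is then ordinary. The last assertion follows from (B).
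\end{proof}

The two exceptions could be the two largest elements of $T$, and the exponent of $p$ is unrestricted. The following proposition deals with this possibility.

\begin{prop}\label{prop:many}
The set $T'$ is nonempty, and its largest element $r'$ satisfies
\begin{equation}\label{many}
\Sigma\ge0.76\,E\log r'.
\end{equation}
\end{prop}

\begin{proof}
Suppose that $T'$ is empty or that \eqref{many} fails. Then $B_r\le\Sigma<0.76\,H_r$, so $r$ is not ordinary. As $r$ cannot dominate itself, Lemma \ref{lem:ordinary} shows that $p$ dominates $r$. Thus
\begin{equation}\label{plarge}
\log p\ge H_r/100\ge1000\log r,
\end{equation}
and, by (B), $p$ dominates no other element of $Q$.

We claim that $\Sigma\le76\log r$. This is trivial if $T'$ is empty. Otherwise $\Sigma<0.76\,H_{r'}$, so $r'$ is not ordinary and must be dominated by $r$. Then $H_{r'}\le100\log r$, and the claim follows.

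Each $q\in Q\setminus\{r\}$ is either ordinary, in which case $0.76\,H_q\le\Sigma$, or dominated by $r$. In both cases,
\begin{equation}\label{others}
\log\sigma_q<H_q\le100\log r.
\end{equation}
Comparing with \eqref{plarge}, we see that $p\nmid\sigma_q$ for $q\ne r$. By \eqref{product}, $p^\alpha$ therefore divides $\sigma_r$. Condition (A) and \eqref{plarge} give $(\alpha-1)\log p\le H_r/100\le\log p$. Since $\alpha$ is odd, we conclude that $\alpha=1$.

We now compare the powers of $r$ on the two sides of \eqref{product}. Certainly $r\nmid\sigma_r$. If $r\mid\sigma_q$ with $q\ne r$, then \eqref{others} shows that $r$ dominates $q$ and that $\ord_r(\sigma_q)\le100$. By (B), there is at most one such $q$. Hence
$$
p+1=\sigma(p^\alpha)\equiv0\pmod{r^{n_r-101}}.
$$
Put $c=(r^{n_r}-1)/p$, an even positive integer. Modulo $r^{n_r-101}$, we have $cp\equiv-1$ and $p\equiv-1$, so that $c\equiv1$. On the other hand, \eqref{plarge} and $n_r\ge10^5$ give
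$$
c<r^{0.99\,n_r}\le r^{n_r-101}.
$$
Thus $c=1$, which is not even. This contradiction completes the proof.
\end{proof}

%------------------------------
\section{The equation $\sigma(N)=2N$ with equal exponents : the proof of Theorem \ref{thm:main}}\label{sec:main}
%------------------------------

Assume the $abc$ inequality, and suppose that $n_q=n=2\beta+1$ for all $q\in Q$. By Lemma \ref{lem:kanold}, we can choose a prime $\ell\mid n$ with $\ell\ne p$. Lemma \ref{lem:count} then gives
\begin{equation}\label{tbound}
t\le\ord_\ell(N)\le n-1.
\end{equation}
We will show that $n<\max\{m_0,10^5\}$, with $m_0$ as in Lemma \ref{lem:abc}. Suppose the contrary.

Condition (A) holds by Lemma \ref{lem:abc}(i). If an odd prime $s$ dominated two elements $q,q'$ of $Q$, then \eqref{box} would give
$$
(\log s)^2\le2n\log q\log q'\le\frac{2\cdot10^4}{n}(\log s)^2,
$$
which is false. Hence (B) also holds, and the results of Section \ref{sec:reduction} apply with $E=n$.

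By \eqref{many}, the set $T'$ has at least $0.76\,n$ elements. By Lemma \ref{lem:ordinary}, two of its four largest elements are ordinary; call them $a>b$. At most three elements of $T'$ exceed $b$, so \eqref{tbound} and \eqref{many} imply that
$$
\Sigma\le3\log r'+n\log b\le\frac{\Sigma}{1000}+n\log b.
$$
Thus $\Sigma\le1.002\,n\log b$. Considering the primes of $T'$ that divide both $A_a$ and $A_b$, we find that
\begin{align*}
\log\gcd(a^n-1,b^n-1)&\ge B_a+B_b-\Sigma\\
&\ge0.76\,n\log a-0.242\,n\log b\ \ge\ 0.518\,n\log a.
\end{align*}
This contradicts Lemma \ref{lem:abc}(ii).

The exponent $\beta$ is therefore bounded. By \eqref{tbound}, so is $t$, and Lemma \ref{lem:finite} shows that there are only finitely many possibilities for $N$. (This last step also follows from \cite{Ya1}.) \qed

%------------------------------
\section{The equation $\sigma(N)=2N$ with unequal exponents : the proof of Theorem \ref{thm:general}}\label{sec:general}
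%------------------------------

In case (i) of the theorem we take $\ell=1$, and in case (ii) we take the given prime $\ell$. In either case, using Lemma \ref{lem:count} in the second, we have
$$
t\le LE.
$$
By Lemma \ref{lem:finite}, it suffices to bound $E$ in terms of $L$.

Put $J=18L^2$ and $\epsilon=J^{-2}$. Let $m_0$ and $m_1$ be as in Lemmata \ref{lem:abc} and \ref{lem:gcd}, and suppose that
$$
E\ge\max\{m_0,\ m_1,\ 10^5,\ 2J+4\}.
$$
Then (A) holds, and
\begin{equation}\label{pairs}
\log\gcd(q^{n_q}-1,\,(q')^{n_{q'}}-1)\le\epsilon\max\{H_q,H_{q'}\}
\end{equation}
for distinct $q,q'\in Q$. Since $\epsilon<1/100$, this implies (B). Writing $X=\log r'$, we obtain from Proposition \ref{prop:many} that
\begin{equation}\label{twosided}
0.76\,EX\le\Sigma\le LEX.
\end{equation}

The elements $q\in T'$ with $\log q<X/(4L)$ contribute at most $EX/4$ to $\Sigma$. Hence at least $E/2\ge J+2$ elements of $T'$ satisfy $\log q\ge X/(4L)$. By Lemma \ref{lem:ordinary}, we can choose among them a set $U$ of $J$ ordinary primes. For $q\in U$, we have
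$$
B_q\ge0.76\,H_q\ge\frac{EX}{6L}\quad\text{and}\quad H_q\le\frac{\Sigma}{0.76}\le2LEX.
$$
Inclusion--exclusion, applied to the primes of $T'$ dividing the $A_q$, now combines with \eqref{pairs} to give
$$
\Sigma\ \ge\ \sum_{q\in U}B_q-\sum_{\substack{q,q'\in U\\ q<q'}}\log\gcd(A_q,A_{q'})\ \ge\ \frac{JEX}{6L}-\epsilon J^2LEX\ =\ 2LEX.
$$
This contradicts \eqref{twosided}. \qed

%------------------------------
\section{An elementary approach to equal exponents : the proof of Theorem \ref{thm:elementary}}\label{sec:elementary}
%------------------------------

In this section we make no use of Section \ref{sec:vojta}. Let $n_q=n$ for all $q\in Q$, and let $\ell$ be a prime factor of $n$. Our first aim is the inequality
\begin{equation}\label{goal}
6t+8n^{5/6}\ge\frac{n}{12\lambda^3},
\end{equation}
which is the first assertion of the theorem. It is trivial for $n<200$, so we suppose that $n\ge200$. We now write
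$$
\delta=1/\lambda,\qquad X=\max_{q\in Q}\log q,\qquad S=\sum_{q\in Q}\log q.
$$
For $q\in Q$ and $s\in Q\cup\{p\}$, put $y(q,s)=\ord_s(\sigma_q)\log s$. For each such $s$, choose an element $\pi(s)\in Q$ at which $y(\,\cdot\,,s)$ is largest.

\begin{lem}\label{lem:top}
For $s\in Q\cup\{p\}$, we have
\begin{equation}\label{top}
y(\pi(s),s)\le(1-\delta)\,n\log\pi(s)+\log(2n)
\end{equation}
and
\begin{equation}\label{rest}
\sum_{q\ne\pi(s)}y(q,s)\le4S+7n^{5/6}X.
\end{equation}
\end{lem}

\begin{proof}
For \eqref{top}, let $q=\pi(s)$. We may suppose that $s\mid\sigma_q$. Let $d\mid n$ be the order of $q$ modulo $s$. Then
$$
\ord_s(q^n-1)=\ord_s(\Phi_d(q))+\ord_s(n/d).
$$
As $q\ge3$, we have $\Phi_d(q)\le q^{\varphi(d)}\prod_{i\ge1}(1-q^{-i})^{-1}<2q^{\varphi(d)}$. Since $\varphi(d)\le\varphi(n)\le(1-\delta)n$, we obtain \eqref{top}.

For \eqref{rest}, arrange the values $y(q,s)$ in decreasing order. By \eqref{box}, the second is at most $(2n)^{1/2}X$, and all later ones are at most $Y=(6n)^{1/3}X$. The values with $y(q,s)\le4\log q$ have sum at most $4S$. For each $i\ge0$, consider the primes $q\in Q$ with
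$$
y(q,s)>4\log q\quad\text{and}\quad 2^{-i-1}Y<y(q,s)\le2^{-i}Y.
$$
Suppose that there are $m\ge1$ of them, and let $s^e$ be the largest power of $s$ dividing all the corresponding $\sigma_q$. Each of these primes has $\log q<2^{-i-2}Y$, so a product of two of them, equal or not, is less than $s^e$. Lemma \ref{lem:box} gives $m(m+1)/2\le n$, whence $m\le(2n)^{1/2}$. Summing over $i$, we see that the left-hand side of \eqref{rest} is at most
$$
(2n)^{1/2}X+4S+2(2n)^{1/2}Y\le4S+7n^{5/6}X. \qedhere
$$
\end{proof}

Define
$$
R_0=4S+7n^{5/6}X+X\quad\text{and}\quad R=R_0+\log(2n).
$$
We will bound $R$ from above and from below.

\begin{lem}\label{lem:upper}
We have $R\le(6t+8n^{5/6})X$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:count}, the product $\prod_qA_q$ divides $N$ and is composed of primes in $T\cup\{\ell,p\}$. Hence
$$
\tfrac45\,nS\le n(t+1)X+\alpha\log p.
$$
From \eqref{product} and \eqref{rest},
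$$
\alpha\log p=\sum_{q\in Q}y(q,p)\le nX+4S+7n^{5/6}X.
$$
It follows that $\frac34nS\le(\frac45n-4)S\le n(t+9)X$, and so $4S\le(6t+48)X$. The lemma follows, since $X>1$ and $49+\log(2n)\le n^{5/6}$ for $n\ge200$.
\end{proof}

\begin{lem}\label{lem:lower}
We have $R\ge\delta^3nX/12$.
\end{lem}

\begin{proof}
Suppose that $R<\delta^3nX/12$. We follow the orbit of $p$ under $\pi$. Put $r_0=p$ and, for $i\ge0$,
$$
r_{i+1}=\pi(r_i),\qquad x_{i+1}=\log r_{i+1},\qquad z_i=y(r_{i+1},r_i).
$$
Trivially $z_i\le nx_{i+1}$.

For $s\in Q$, let $w(s)=\ord_s(\sigma(p^\alpha))\log s$. Equation \eqref{product} gives $(n-1)\log s=w(s)+\sum_qy(q,s)$. By \eqref{rest}, therefore,
\begin{equation}\label{balance}
n\log s\le w(s)+y(\pi(s),s)+R_0.
\end{equation}
As $\sigma(p^\alpha)$ is even and less than $2p^\alpha$, we also have
\begin{equation}\label{wsum}
\sum_{s\in Q}w(s)\le\alpha\log p\le z_0+R_0.
\end{equation}
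Take $s$ to be the largest element of $Q$ in \eqref{balance}, and apply \eqref{top} and \eqref{wsum}. This gives $\delta nX\le z_0+2R\le nx_1+2R$, and so
\begin{equation}\label{xone}
x_1\ge\delta X/2.
\end{equation}

Suppose now that $m\ge1$ and that $r_1,\dots,r_m$ are distinct. Summing \eqref{balance} over these primes and using \eqref{wsum}, we find that
\begin{equation}\label{path}
n\sum_{i=1}^mx_i\le\sum_{i=0}^mz_i+(m+1)R_0.
\end{equation}
If we estimate $z_0,\dots,z_{m-1}$ by \eqref{top}, this becomes
$$
z_m\ge\delta n\sum_{i=1}^mx_i-(m+1)R.
$$
If $x_i\ge\delta^2X/4$ for $2\le i\le m$, then \eqref{xone} yields
$$
z_m\ge\left(\frac{\delta^2nX}{2}-2R\right)+(m-1)\left(\frac{\delta^3nX}{4}-R\right)\ge\frac{\delta^2nX}{4}.
$$
By induction on $m$, we conclude that $z_m>0$ and $x_1,\dots,x_{m+1}\ge\delta^2X/4$ whenever $r_1,\dots,r_m$ are distinct.

Finally, take $m$ maximal with this property, so that $r_{m+1}=r_j$ for some $1\le j\le m$. Since $z_m>0$ and $r_m\nmid\sigma_{r_m}$, we have $j<m$, and in particular $m\ge2$. The primes $r_{j-1}$ and $r_m$ are distinct, and both have image $r_j$ under $\pi$. Consequently,
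$$
z_{j-1}+z_m\le\log\sigma_{r_j}\le nx_j.
$$
We insert this in \eqref{path}, and estimate the other $z_i$ by \eqref{top}. The result is
$$
(m-1)\frac{\delta^3nX}{4}\le\delta n\sum_{\substack{1\le i\le m\\ i\ne j}}x_i\le(m+1)R\le3(m-1)R,
$$
contrary to our assumption on $R$.
\end{proof}

Lemmata \ref{lem:upper} and \ref{lem:lower} together give \eqref{goal}.

Next, let $\ell\ne p$ and $v=\ord_\ell(n)$. By Lemma \ref{lem:count}, we have $t<n/v$, so that
$$
\frac1v+\frac43\,n^{-1/6}>\frac1{72\lambda^3}.
$$
If $v\ge73\lambda^3$, then $n\ge5^v$ gives $\frac43n^{-1/6}<1/(72v)$, and the displayed inequality forces $v<73\lambda^3$. Thus $v<73\lambda^3\le73\ell^3$.

The final assertions of Theorem \ref{thm:elementary} follow. Indeed, $\ell\ne p$ if $\ell\equiv3\pmod4$, and, by Lemma \ref{lem:kanold}, also if $n$ is a power of $\ell$. \qed

%------------------------------
\section{Concluding remarks}
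%------------------------------

The proof of Theorem \ref{thm:main} uses the $abc$ inequality only with exponent $1.005$, and $\beta_0$ is easily computed from the corresponding constant. An explicit value for that constant, combined with the bounds of Yamada \cite{Ya1} and Nielsen \cite{Ni}, would give an explicit upper bound for all counterexamples to the Hagis--McDaniel conjecture. This bound would be far too large for a direct search, so a complete proof appears to need a further idea for small $\beta$.

The argument of Section \ref{sec:elementary} depends on the fact that no single cyclotomic factor accounts for almost all of $q^n-1$. This is the source of the factor $1-\delta$ in \eqref{top}, and it explains why Theorem \ref{thm:elementary} says nothing when $n$ is prime. In that case, we do not know how to rule out, without the $abc$ inequality, that $\Phi_n(q)$ is nearly a high power of another prime factor of $M$.

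\end{document}
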